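\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\D{\mathcal{D}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\size}{size}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Hilbert transform along measurable vector fields constant on Lipschitz curves: the sharp $L^2$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, up to absolute factors, the best constant in the $L^2$ estimate for the Hilbert transform along planar vector fields which are constant on Lipschitz curves. The upper bound allows the curves to cross. We also show that the estimate fails at the endpoint of the transversality condition, which answers a question of Guo.
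\end{abstract}

\section{Introduction and statement of the main result}

For a slope $u\in\R$ and a Schwartz function $f$ on the plane, let
\[
H_uf(x,y):=p.v.\int_\R f(x-t,y-ut)\frac{dt}{t}.
\]
When the slope depends on the point, we write $v=(1,u)$ and call the resulting operator $H_v$. Measurability of $v$ alone gives no $L^p$ bound. If $u$ depends only on $x$, then $H_v$ is bounded on $L^p$ for $3/2<p<\infty$ by a theorem of Bateman and Thiele \cite{BT}. The case $p=2$ is equivalent to Carleson's theorem, as Coifman and El Kohen had observed.

Guo \cite{G1} replaced the vertical lines by curves $y\mapsto(g(x,y),y)$, where
\begin{align}
(x'-x)/a_0\le g(x',y)-g(x,y)&\le a_0(x'-x)\qquad(x<x'),\label{hor}\\
|g(x,y)-g(x,y')|&\le b_0|y-y'|.\label{lip}
\end{align}
He proved for $0<c_0<1$ that
\begin{equation}\label{guo}
\Big\|\sup_{|u|\le c_0/b_0}\|H_uf(g(x,y),y)\|_{L^2(y)}\Big\|_{L^2(x)}\le C_1(a_0,c_0)\|f\|_2 .
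\end{equation}
Equivalently, every field given by $v(g(x,y),y)=(1,u(x))$, with $u$ measurable and $|u|\le c_0/b_0$, satisfies
\begin{equation}\label{field}
\|H_vf\|_2\le C_2(a_0,c_0)\|f\|_2 .
\end{equation}
We let $C_1$ and $C_2$ denote the best constants. A dilation in $y$ shows that they do not depend on $b_0$. The bounds in \cite{G1} are not explicit and degenerate as $c_0\to1$, and it is asked there whether \eqref{guo} survives at $c_0=1$.

In this paper we determine both constants and answer that question. The upper bounds come from an estimate in which the curves need not form a foliation.

\begin{thm}[Main Theorem]
Let $(S,\nu)$ be a $\sigma$-finite measure space, and let $b_0>0$, $0\le c_0<1$, $A\ge1$. Let $g:S\times\R\to\R$, $u:S\to\R$ and $w:S\times\R\to[0,1]$ be measurable. Suppose that each $g(s,\cdot)$ is $b_0$-Lipschitz, that $|u|\le c_0/b_0$, and that for all Borel functions $F\ge0$
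\begin{equation}\label{hyp}
\begin{split}
\iint F(g(s,y),y)\,dy\,d\nu(s)&\le A\int_{\R^2}F,\\
\iint F(g(s,y),y)\,w(s,y)\,dy\,d\nu(s)&\le\int_{\R^2}F.
\end{split}
\end{equation}
Then, with an absolute constant $C$,
\[
\Big(\iint|H_{u(s)}f(g(s,y),y)|^2w(s,y)\,dy\,d\nu(s)\Big)^{1/2}\le C\log\Big(\frac{2A}{1-c_0}\Big)\|f\|_2 .
\]
\end{thm}

\begin{cor}\label{sharp}
For all $a_0\ge1$ and $0<c_0<1$,
\[
C_1(a_0,c_0)\sim a_0^{1/2}\log\frac{2}{1-c_0},\qquad C_2(a_0,c_0)\sim\log\frac{2a_0}{1-c_0}.
\]
The upper bound for $C_1$ needs only the left inequality in \eqref{hor}.
\end{cor}

\begin{thm}\label{endpoint}
There is a function $g$ satisfying \eqref{hor} and \eqref{lip} with $a_0=b_0=1$ such that, for every $1<p<\infty$, some measurable $u$ with $|u|\le1$ gives an operator $H_v$ that is unbounded on $L^p$. In particular \eqref{guo} is false for $c_0=1$.
\end{thm}

\begin{rem}
Taking $N$ copies of each curve, one may allow the field in \eqref{field} to choose measurably among $N$ slopes $u_1(x),\dots,u_N(x)$ on each curve. The bound becomes $C\log(2Na_0/(1-c_0))$. This contains both Carleson's theorem and the bound $\log N$ for the maximal Hilbert transform over $N$ directions.
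\end{rem}

\begin{rem}
Our upper bounds concern $L^2$ only. For $1<p<2$, the examples of Section 2 show that the best $L^p$ constant in \eqref{field} is at least a multiple of $\max(a_0,(1-c_0)^{-1})^{2/p-1}$. We do not determine its exact growth for $p\neq2$.
\end{rem}

There has been much progress since \cite{G1}. Guo \cite{G2} extended the boundedness to $p>3/2$, again without explicit constants. Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ} reduced the $L^2$ problem for Lipschitz fields to a single annulus. Recent preprints prove the conjectures of Stein \cite{OAI} and of Zygmund \cite{Lo,LZ} in the plane. These concern fields that are Lipschitz at least along vertical lines, which ours need not be. To our knowledge the endpoint $c_0=1$ and the size of $C_1$ and $C_2$ have remained open. See \cite{DP} for a survey of the subject.

The logarithm in the Main Theorem is the product of two square roots. One comes from a single frequency annulus. The other comes from summing the annuli by the inequality of Chang, Wilson and Wolff \cite{CWW}. This scheme is modelled on Demeter's treatment of $N$ directions \cite{De}, which builds on \cite{GHS} and on an interpolation device of Str\"omberg \cite{St}. Here there are infinitely many directions, and we apply \cite{CWW} on each curve separately.

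For one annulus we combine the method of Lacey and Thiele \cite{LT} and Lacey and Li \cite{LL} with a Lipschitz-Kakeya maximal function, following \cite{LL2} and Bateman \cite{Ba,Ba2}. We use a continuum of tiles in the spirit of \cite{DT}. The proof is given in full, because our curves may cross and the constants matter.

The idea of doing Littlewood-Paley theory along the curves is Guo's. In place of his $\beta$-number estimates we use the identity \eqref{chain}, which writes the operator as a derivative along the curve plus a harmless remainder. Tangential derivatives play a similar role for the Cauchy integral, see \cite{CJS}.\\

{\bf Outline of paper:} Section 2 contains the examples and the proofs of Corollary \ref{sharp} and Theorem \ref{endpoint}. Section 3 reduces the Main Theorem to a single annulus estimate and a square function estimate. These are proved in Sections 4 and 5.\\

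{\bf Notations:} $a\lesssim b$ means $a\le Cb$, where $C$ depends at most on Lebesgue exponents and fixed cutoff functions, and $a\sim b$ means $a\lesssim b\lesssim a$. Points are written $z=(x,y)$ and frequencies $\zeta=(\xi,\eta)$. The left and right halves of a half-open interval $\omega$ are $\omega^-$ and $\omega^+$. We write $M$ for the Hardy-Littlewood maximal operator and $M_{\rm str}$ for the strong maximal operator.

\section{Proofs of Corollary \ref{sharp} and Theorem \ref{endpoint}}

We begin with the upper bounds. The inner norm in \eqref{guo} is lower semicontinuous in $u$, so the supremum may be taken over a countable set and linearised. Apply the Main Theorem with $S=\R$, $d\nu=ds/a_0$, $w=1$ and $A=1$. The left inequality in \eqref{hor} gives \eqref{hyp}, and the bound for $C_1$ follows. For $C_2$ take $d\nu=a_0\,ds$, $w=\partial_1g/a_0$ and $A=a_0^2$. Then the second inequality in \eqref{hyp} is an equality.

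Constant fields give $C_2\ge\pi$. For the logarithms we fit the familiar radial example (compare \cite{De}) into our class. We use freely that linear changes of variables $X=\alpha x$, $Y=\beta x+\gamma y$ with $\alpha,\gamma>0$ preserve the norm of $H_v$, when the slopes are transformed accordingly.

\begin{lem}\label{radial}
Let $N\ge32$ and $E\subset\{2\le X\le N\}$, and suppose that $|E\cap\{R\le X<2R\}|\gtrsim R^2$ for $8\le R\le N/2$. If $v=(1,U)$ satisfies $|U|\le2$ and $|Y-UX|\le2$ on $E$, then
\[
\|H_v\|_{2\to2}\gtrsim\log N,\qquad\|H_v\|_{p\to p}\gtrsim N^{2/p-1}\quad(1<p<2).
\]
\end{lem}

\begin{proof}
Let $f=|X|^{-1}$ on $\{1\le-X\le N,\ |Y|\le4|X|\}$ and $f=0$ elsewhere, so that $\|f\|_2^2=8\log N$. On $E$ we have
\[
H_vf(X,Y)=\int_1^N\frac{dr}{r(X+r)}\ge\frac{\log X}{2X}.
\]
Summing over dyadic $R$ gives $\|H_vf\|_2^2\gtrsim(\log N)^3$. For $p<2$ restrict $f$ to $-X\le2$; then $H_vf\gtrsim1/X$ on $E$. In both cases only the positive part of the kernel is involved, so we may replace $f$ by a smooth majorant of comparable norm supported in $X<0$.
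\end{proof}

{\bf Growth in $c_0$.} Let $\phi$ be the continuous function with $\phi(0)=0$ that has slope $1$ on each $[n,n+\frac12]$ and slope $0$ on each $[n+\frac12,n+1]$, $n\in\Z$. Put
\begin{equation}\label{stair}
g(s,y)=s+\phi(y).
\end{equation}
Here $a_0=b_0=1$. In the strip $n\le y\le n+\frac12$, the curve through $(x,y)$ has label $s=n/2+x-y$. Define
\[
u_*(s)=1-\frac{s-n/2}{n}\quad\text{for }\frac n2\le s<\frac{n+1}2,\ n\ge3,
\]
and $u_*(s)=0$ for $s<3/2$. Let $u=\min(u_*,c_0)$.

Suppose that $N\ge32$ is an integer and $\kappa:=1/(8N)\ge1-c_0$. Use the coordinates $X=x$, $Y=(y-x)/\kappa$, in which the slope $u$ becomes $U=(u-1)/\kappa$. For $3\le n<N$ let
\[
E_n=\{n\le y\le n+\tfrac12,\ -2n\le Y\le-n\}.
\]
In the new coordinates $|E_n|=n/2$ and $n\le X<n+1$ on $E_n$. There $s=n/2-\kappa Y$, so $u_*=1+\kappa Y/n\le c_0$ and $U=Y/n$. Hence $|U|\le2$ and $|Y-UX|\le2$. Lemma \ref{radial} gives $\|H_v\|_{2\to2}\gtrsim\log N$. Taking $N$ as large as possible, we obtain
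\[
C_2(1,c_0)\gtrsim\log\frac2{1-c_0}.
\]
Replacing $g$ by $s/a_0+\phi(y)$ multiplies the left side of \eqref{guo} by $a_0^{1/2}$, which gives the lower bound for $C_1$.\\

{\bf Growth in $a_0$.} Let $N=\lfloor a_0\rfloor\ge32$. Choose piecewise linear functions $\phi_0,\dots,\phi_{N-1}\ge0$ with sum $1$, such that $\phi_n=1$ on $[n,n+\frac12]$ and $\sum|\phi_n'|\le4$. Let $\epsilon=c_0/2$, let $n(s)\in\{0,\dots,N-1\}$ be the residue of $\lfloor Ns/\epsilon\rfloor$ modulo $N$, and put
\[
g(s,y)=\frac12\int_0^s\big(1+N\phi_{n(s')}(y)\big)\,ds'.
\]
Then \eqref{hor} holds. Also $g(s,y)=s$ for $s\in\epsilon\Z$. It follows that $|g(s,y)-s|\le\epsilon$ and that \eqref{lip} holds with $b_0=2\epsilon=c_0$. So all slopes in $[-1,1]$ are allowed.

Let $u(s)=n(s)/s$ if $1\le n(s)\le s$, and $u(s)=0$ otherwise. Let $E$ consist of the points $(x,y)=(g(s,y),y)$ with
\[
1\le n(s)\le s,\qquad 0\le y-n(s)\le\tfrac12,\qquad 2\le x\le N.
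\]
On $E$ we have $|y-ux|\le\frac12+\epsilon$. At a height $y\in[n,n+\frac12]$, the curves with $n(s)=n$ fill at least half of each interval $[j\epsilon,(j+1)\epsilon]$. So Lemma \ref{radial} applies and gives $C_2(a_0,c_0)\gtrsim\log a_0$. Together with the previous example, this proves Corollary \ref{sharp}.\\

{\bf The endpoint.} We use \eqref{stair}. If $c_0=1$, every $N$ is allowed in the first example, so $u_*$ itself proves Theorem \ref{endpoint} for $p=2$.

For general $p$, suppose that the norms $\|H_v\|_{p\to p}$ were at most $C$ for all $|u|\le1$. Let $U:\R^2\to[-2,-1]$ be continuous, let $B>1$ and $0<\epsilon<1/(4B)$, and use the coordinates $X=\epsilon x$, $Y=(y-x)/\epsilon$. On the part $|Y|\le B$ of the $n$-th strip we have $s=n/2-\epsilon Y$ and $|X-\epsilon n|\le\epsilon$. These ranges of $s$ are disjoint, so we may prescribe
\[
u(s)=1+\epsilon^2U(\epsilon n,Y)
\]
on them. In the new coordinates this slope is $U(\epsilon n,Y)$.

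As $\epsilon\to0$, the indicator of the union of the strips tends weakly to $\frac12$. For a Schwartz function $f$ of $(X,Y)$, the value $H_Uf(X,Y)$ is continuous in the point and the slope. Hence
\[
\frac12\int_{[-B,B]^2}|H_{U(X,Y)}f(X,Y)|^p\,dX\,dY\le C^p\|f\|_p^p .
\]
By Fatou's lemma this extends to $B=\infty$ and to measurable $U$. So $\sup_{-2\le U\le-1}|H_Uf|$ is bounded on $L^p$. But the maximal directional Hilbert transform over any infinite set of directions is unbounded on $L^p$ for $1<p<\infty$ \cite{Ka,LMP}.

Thus there are functions $u_j$ and bounded intervals $I_j$ such that the corresponding operators, restricted to the curves with $s\in I_j$, have norms tending to infinity. Horizontal translations make the $I_j$ disjoint, and we take $u=u_j$ on $I_j$. This proves Theorem \ref{endpoint}.

\section{Strategy of the proof of the Main Theorem}

Write $\sigma=\sigma(\zeta)=-\xi/\eta$. For $\hat f\in L^1\cap L^2$ define, at every point,
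\[
E_uf(z)=\int_{\sigma(\zeta)<u}\hat f(\zeta)e^{2\pi iz\cdot\zeta}\,d\zeta .
\]
The multiplier of $H_u$ is $-i\pi\,{\rm sgn}(\eta)(2\cdot\one_{\sigma<u}-1)$. By \eqref{hyp} it therefore suffices to prove the theorem for $E_u$ in place of $H_u$. After a dilation in $y$ we may assume $b_0=1$. Put
\[
\kappa=1-c_0,\qquad K=2A/\kappa\ge2,\qquad\theta=1/\lceil K/\kappa\rceil .
\]

Divide $[-1,1)$ into $O(K^2)$ intervals $\Omega=[a,a+\theta)$, and let $\hat f_\Omega=\one_\Omega(\sigma)\hat f$. For $u\in\Omega$ we have $E_uf=E_af+E_uf_\Omega$. The functions $E_af$ are partial sums of an orthogonal sequence, so the Rademacher-Menshov inequality gives
\[
\big\|\max_a|E_af|\big\|_2\lesssim\log K\,\|f\|_2 .
\]
By \eqref{hyp} this takes care of $E_af$. Since $\sum\|f_\Omega\|_2^2\le\|f\|_2^2$, we may now fix $\Omega$ and assume that $f=f_\Omega$ and $u(S)\subset\Omega$.

Pass to the coordinates $(x,(y-ax)/\theta)$. The slope $u(s)$ becomes $u_s=(u(s)-a)/\theta$, and $\sigma$ is transformed in the same way. Parametrise the $s$-th curve by
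\[
t=\big(y-u(s)g(s,y)\big)/\theta .
\]
This is possible because $j:=\theta\,dt/dy$ lies in $[\kappa,2]$ almost everywhere. Finally replace $\nu$ by $\nu/\kappa$ and $w$ by $\kappa w/j$. The new measure $w\,dt\,d\nu$ is $\theta^{-1}$ times the old measure $w\,dy\,d\nu$, and Lebesgue measure is multiplied by the same factor.

We have reached the following setting, which we keep for the rest of the paper.
\begin{itemize}
\item[(i)] The curves $\Gamma_s$ are parametrised by
\[
\gamma_s(t)=(G_s(t),\,t+u_sG_s(t)),\qquad u_s\in[0,1),\quad\|G_s\|_{\rm Lip}\le1/K .
\]
\item[(ii)] We have $0\le w\le1$. The images of $dt\,d\nu$ and of $w\,dt\,d\nu$ under $(s,t)\mapsto\gamma_s(t)$ have densities at most $K$ and $1$ respectively.
\end{itemize}
Note that $\frac12\le|\gamma_s(t)-\gamma_s(t')|/|t-t'|\le2$. A curve that meets the disc $B(z,r)$ thus spends time at least $2r$ in $B(z,3r)$, so (ii) gives
\begin{equation}\label{frost}
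\nu\{s:\Gamma_s\cap B(z,r)\ne\emptyset\}\lesssim Kr .
\end{equation}

By Fatou's lemma and complex conjugation, we may assume that $\hat f$ has compact support in $\{0\le\sigma\le1,\ \eta>0\}$. With $\Phi_s(t)=E_{u_s}f(\gamma_s(t))$, we must show that
\begin{equation}\label{goal}
\iint|\Phi_s|^2\,w\,dt\,d\nu\lesssim(\log K)^2\|f\|_2^2 .
\end{equation}

The first ingredient is an estimate for one annulus. We need it for general measures on the curves.

\begin{prop}\label{annulus}
Let $k\in\Z$ and $D>0$. Let $d\mu=d\mu_s(t)\,d\nu(s)$ be a measure on $S\times\R$ such that
\begin{equation}\label{mu}
\mu_s(J)\le D2^{-k},\qquad\mu\{(s,t):\gamma_s(t)\in B\}\le D2^{-2k}
\end{equation}
for all $s$, all intervals $J$ of length $2^{-k}$ and all discs $B$ of radius $2^{-k}$. If $\hat f\in L^2$ is supported in $\{0\le\sigma\le1,\ 2^{k-2}\le\eta\le2^{k+1}\}$, then
\[
\int|E_{u_s}f(\gamma_s(t))|^2\,d\mu\lesssim D\log K\,\|f\|_2^2 .
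\]
\end{prop}

The second ingredient concerns the dyadic square function on each curve. For a dyadic interval $J\subset\R$ put
\[
\Delta_J\Phi=\frac1{|J|}\int\Phi\,(\one_{J^-}-\one_{J^+}),\qquad\mathcal S\Phi=\Big(\sum_J|\Delta_J\Phi|^2\one_J\Big)^{1/2}.
\]

\begin{prop}\label{square}
Under (i) and (ii), $\displaystyle\iint(\mathcal S\Phi_s)^2\,w\,dt\,d\nu\lesssim\log K\,\|f\|_2^2$.
\end{prop}

Let us deduce \eqref{goal}. Let $\Phi^*$ be the supremum of the absolute values of the dyadic averages of $\Phi\in L^2(\R)$. The inequality of Chang, Wilson and Wolff \cite[Section 3]{CWW} states that, with absolute constants $C,c>0$,
\[
|\{\Phi^*>2\alpha,\ \mathcal S\Phi\le\epsilon\alpha\}|\le Ce^{-c/\epsilon^2}|\{\Phi^*>\alpha\}|\qquad(\alpha>0,\ 0<\epsilon<1).
\]
Integrate against $\alpha\,d\alpha$, and use $0\le w\le1$ and $\|\Phi^*\|_2\lesssim\|\Phi\|_2=\|\mathcal S\Phi\|_2$. This gives
\begin{equation}\label{cww}
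\int|\Phi|^2w\lesssim\epsilon^{-2}\int(\mathcal S\Phi)^2w+e^{-c/\epsilon^2}\int(\mathcal S\Phi)^2 .
\end{equation}
Since $\hat f$ meets only finitely many annuli, Proposition \ref{annulus} shows that $\Phi_s\in L^2(\R)$ for almost every $s$. Integrate \eqref{cww} in $s$. Apply Proposition \ref{square} once with $w$ and once with the constant weight $1/K$, which also satisfies (ii). The left side of \eqref{goal} is then at most a multiple of
\[
(\epsilon^{-2}+Ke^{-c/\epsilon^2})\log K\,\|f\|_2^2 .
\]
Choosing $\epsilon^{-2}$ to be a large multiple of $\log K$ proves \eqref{goal}.

\section{The Lipschitz-Kakeya maximal function and proof of Proposition \ref{annulus}}

Multiplying $z$, $t$ and $\nu$ by $2^k$ preserves (i) and (ii). If we also multiply $\mu$ by $2^{2k}/D$, we reduce to the case $k=0$, $D=1$.

\subsection{Discretization}

Fix smooth functions $0\le\varphi,\psi\le1$. Here $\varphi$ is supported in $(\frac18,4)$ and equals $1$ on $[\frac14,2]$, and $\psi\neq0$ is supported in $(\frac18,\frac38)$. For $\omega=[a,a+|\omega|)$ let $\psi_\omega(\sigma)=\psi((\sigma-a)/|\omega|)$. Let $\Pi_\omega f=\pi_\omega*f$ be the self-adjoint operator with multiplier $\varphi(\eta)\psi_\omega(\sigma)$.

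Given $\ell\in[8,16)$, $\beta\in[0,\ell)$ and $j_0\ge0$, let $\D$ be the finite family of intervals $\beta+2^{-j}\ell[n,n+1)$, $0\le j\le j_0$, $n\in\Z$, that meet $[0,1)$. Define
\[
\mathcal Tf(z,u)=\sum_{\omega\in\D}\one_{\omega^+}(u)\,\Pi_\omega^2f(z).
\]
Let $u\in[0,1)$ and $\sigma\in[0,1]$. Averaging $\sum_\omega\one_{\omega^+}(u)\psi_\omega(\sigma)^2$ over $\beta$ and integrating against $d\ell/\ell$ gives
\[
\int_{2^{3-j_0}}^{16}\int\psi(\tau)^2\,\one_{[1/2,1)}\Big(\tau+\frac{u-\sigma}L\Big)\,d\tau\,\frac{dL}L .
\]
Only $L\le8$ contributes. So, by scaling, this increases to $c\one_{\sigma<u}$ as $j_0\to\infty$, with a constant $c>0$. By Minkowski's inequality and Fatou's lemma it suffices to show, uniformly in $\D$ and for all $f\in L^2$, that
\begin{equation}\label{model}
\int|\mathcal Tf(\gamma_s(t),u_s)|^2\,d\mu\lesssim\log K\,\|f\|_2^2 .
\end{equation}

For $\omega\in\D$ introduce a norm and its balls, which we call tubes:
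\[
|z|_\omega=\sup_{u\in\omega}|y-ux|,\qquad R(z,\omega,r)=\{z':|z'-z|_\omega<r\}.
\]
The tube has area $4r^2/|\omega|$ and diameter $O(r/|\omega|)$. We have $|z|_\omega\lesssim|z|$, and
\[
|z|_{\omega'}\le|z|_\omega\quad(\omega'\subset\omega),\qquad|z|_\omega\sim|\omega||x|+|y-ux|\quad(u\in\omega).
\]
The kernel $\pi_\omega(z)$ is $|\omega|$ times a fixed Schwartz function of $(|\omega|x,y-ax)$. Hence
\begin{equation}\label{kernel}
|\pi_\omega(z)|\lesssim(1+|z|_\omega)^{-10}\chi_\omega(z),\qquad\text{where }\chi_\omega(z):=|\omega|(1+|z|_\omega)^{-100}.
\end{equation}

We shall use the following Vitali selection twice. Given a family of tubes with the same $r$, go through the intervals $\omega$ in order of increasing length, and at each stage add a maximal set of tubes that keeps the products $R\times\omega$ pairwise disjoint. For every tube $R(z,\omega,r)$ of the family there is then a selected tube $R(z_i,\omega_i,r)$ with
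\begin{equation}\label{vitali}
\omega_i\subset\omega,\qquad|z-z_i|_{\omega_i}<2r .
\end{equation}

Fix a set $Z\subset S\times\R$ with $0<\mu(Z)<\infty$. Let $\lambda$ be the image of $\mu|_Z$ under $(s,t)\mapsto(\gamma_s(t),u_s)$. By \eqref{mu}, every tube $R$ with $r\ge1$ satisfies
\begin{equation}\label{lam}
\lambda(R\times[0,1))\lesssim|R| .
\end{equation}

\subsection{The Lipschitz-Kakeya maximal function}

For $\rho\ge1$ and $0<\delta\le1$, call $R=R(z,\omega,\rho)$ popular if
\[
\nu\{s:u_s\in\omega,\ \Gamma_s\cap R\ne\emptyset\}\ge\delta/|\omega| .
\]
Let $\mathcal M_{\rho,\delta}h(z)$ be the supremum of the averages of $|h|$ over the popular tubes that contain $z$. The next lemma extends Bateman's estimate \cite{Ba} to curves that may cross.

\begin{lem}\label{kakeya}
For $1<p<\infty$ and $\alpha>0$,
\[
\lambda\{(z,u):\mathcal M_{\rho,\delta}h(z)>\alpha\}\lesssim(K\rho/\delta)\,\alpha^{-p}\|h\|_p^p .
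\]
\end{lem}

\begin{proof}
Apply the Vitali selection to the popular tubes on which the average exceeds $\alpha$, and call the selected tubes $R_i=R(z_i,\omega_i,\rho)$. By \eqref{vitali} and \eqref{lam}, the left side is $O(\sum|R_i|)$. We claim that every finite subfamily satisfies, with $q=p'$,
\begin{equation}\label{overlap}
\int\Big(\sum_i\one_{R_i}\Big)^q\lesssim(K\rho/\delta)^{q-1}\sum_i|R_i| .
\end{equation}
Since $\alpha\sum|R_i|\le\|h\|_p\|\sum\one_{R_i}\|_q$, this implies the lemma.

Let $n_i(z)$ count the $j$ with $z\in R_j$ and $|\omega_j|\ge|\omega_i|$. Then $(\sum\one_{R_i})^q\le q\sum\one_{R_i}n_i^{q-1}$. Fix $i$, a slope $u_0\in\omega_i\cap[0,1)$, and a line $l$ of slope $u_0$ that meets $R_i$. Along $\gamma_s$ the function $y-u_0x$ has derivative between $\frac12$ and $\frac32$. So $\Gamma_s$ crosses $l$ exactly once, at a point with abscissa $x(s)$, say. Moreover, if $(x,y)\in l\cap R_j$ and $\Gamma_s$ meets $R_j$, then $|x(s)-x|\lesssim\rho/|\omega_j|$.

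Let $J_0$ be the interval of length $C_0\rho/|\omega_i|$ centred at the abscissa of $z_i$, where $C_0$ is large. Consider the pairs $(I,\omega)$ with $\omega\in\D$ and $I=\frac\rho{|\omega|}[n,n+1)\subset J_0$ for which
\[
\nu\{s:x(s)\in I,\ u_s\in\omega\}\ge c\,(\delta/\rho)|I|,
\]
where $c$ is small. If $R_j$ is counted by $n_i$ at $(x,y)\in l\cap R_i$, the pigeonhole principle gives such a pair $(I,\omega_j)$ with $x\in CI$.

Order the pairs by declaring $(I,\omega)\le(I',\omega')$ if $I\subset I'$ and $\omega'\subset\omega$. Let $\mathcal P$ be the set of maximal pairs. Selected tubes through one point have disjoint intervals $\omega_j$, so they lead to different maximal pairs. Hence
\[
n_i(x,y)\le\sum_{(I,\omega)\in\mathcal P}\one_{CI}(x)\qquad\text{on }l\cap R_i .
\]
The rectangles $I\times\omega$ in $\mathcal P$ are disjoint. So \eqref{frost} gives, for every interval $J$,
\[
\sum_{(I,\omega)\in\mathcal P,\ I\subset J}|I|\lesssim(\rho/\delta)\,\nu\{s:x(s)\in J\}\lesssim(K\rho/\delta)|J| .
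\]
By Carleson's embedding lemma, every $F\ge0$ on the line satisfies
\[
\sum_{\mathcal P}\int_{CI}F\lesssim\sum_{\mathcal P}|I|\inf_IMF\lesssim(K\rho/\delta)\int_{J_0}MF .
\]
By duality, $\|\sum_{\mathcal P}\one_{CI}\|_m\lesssim(K\rho/\delta)|J_0|^{1/m}$ for $1\le m<\infty$, and by H\"older's inequality for $0<m<1$ as well. Take $m=q-1$ and integrate over the intercepts of the lines $l$, which lie in an interval of length $2\rho$. We obtain $\int_{R_i}n_i^{q-1}\lesssim(K\rho/\delta)^{q-1}|R_i|$, which proves \eqref{overlap}.
\end{proof}

\subsection{Estimates for one tree}

A tile is a pair $(z,\omega)\in\R^2\times\D$. For a Borel set $Y$ of tiles let $Y_\omega=\{z:(z,\omega)\in Y\}$. Put $F_\omega=\Pi_\omega f$ and
\[
\Lambda(Y)=\int\Big|\sum_{\omega\in\D}\one_{\omega^+}(u)\,\Pi_\omega(\one_{Y_\omega}F_\omega)(z)\Big|\,d\lambda(z,u).
\]
This is subadditive over countable disjoint unions, and equals $\int|\mathcal Tf|\,d\lambda$ for the set of all tiles. The density of a tile is
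\[
\dens(z,\omega)=\max_{\omega'\in\D,\ \omega'\subset\omega}|\omega'|\int_{u\in\omega'}(1+|z-z'|_{\omega'})^{-10}\,d\lambda(z',u).
\]
It is $O(1)$ by \eqref{lam}.

The tree with top $(z_T,\omega_T)$ is $T=R_T\times\D_T$, where
\[
R_T=R(z_T,\omega_T,1),\qquad\D_T=\{\omega\in\D:\omega\supset\omega_T\}.
\]
Let $u_T$ be the centre of $\omega_T$, let $\D_T^\pm=\{\omega\in\D_T:u_T\in\omega^\pm\}$, and let $W_T(z)=1+|z-z_T|_{\omega_T}$. For $Y\subset T$ define
\begin{gather*}
Q_Y=\Big(\sum_{\omega\in\D_T^+}\one_{Y_\omega}|F_\omega|^2\Big)^{1/2}+\max_{\omega\in\D_T}\one_{Y_\omega}|F_\omega|,\\
h_Y=\sum_{\omega\in\D_T^+}\Pi_\omega(\one_{Y_\omega}F_\omega),\qquad
N_Y=\max_{\omega\in\D_T}\chi_\omega*(|h_Y|+Q_Y).
\end{gather*}
These notions are invariant under translations and the shears $(x,y)\mapsto(x,y-ax)$. In the next two proofs we therefore assume $z_T=0$ and $u_T=0$. Then $|z|_\omega\sim|\omega||x|+|y|$ for all $\omega\in\D_T$.

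\begin{lem}\label{lp}
For $Y\subset T$ and $1<p<\infty$,
\[
\|W_T^{20}N_Y\|_p\lesssim\|Q_Y\|_p\lesssim\|W_T^{-4}f\|_p .
\]
\end{lem}

\begin{proof}
For $\omega\in\D_T$ we have $W_T(z)\le W_T(z')(1+|z-z'|_\omega)$. Hence, for any function $h$,
\begin{equation}\label{peetre}
W_T^{20}\,(\chi_\omega*|h|)\lesssim M_{\rm str}(W_T^{20}h).
\end{equation}
For $\omega\in\D_T^+$ the multiplier of $\Pi_\omega$ is supported where $\xi\sim|\omega|$. Multiplication by the polynomial $P=1+(|\omega_T|x)^2+y^2\sim W_T^2$ does not enlarge Fourier supports. Littlewood-Paley theory in $x$, \eqref{peetre} and the Fefferman-Stein inequality give
\[
\|P^{10}h_Y\|_p\lesssim\Big\|\Big(\sum_{\omega\in\D_T^+}|P^{10}\Pi_\omega(\one_{Y_\omega}F_\omega)|^2\Big)^{1/2}\Big\|_p\lesssim\|Q_Y\|_p ,
\]
because $W_T\le2$ on $R_T$. Another use of \eqref{peetre} proves the first inequality.

For the second, write $f=P^2h$ and expand $P(z-z')^2$ in powers of $z'$. On $R_T$ this gives
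\[
|F_\omega|\lesssim\sum_{a+b\le4}|\pi_\omega^{ab}*h|,\qquad\pi_\omega^{ab}=(|\omega_T|x)^ay^b\pi_\omega .
\]
Each $\pi_\omega^{ab}$ is $O(\chi_\omega)$, so $|\pi_\omega^{ab}*h|\lesssim M_{\rm str}h$. If $\omega\in\D_T^+$, we may replace $h$ here by its Littlewood-Paley projection to $\xi\sim|\omega|$. The same classical inequalities finish the proof.
\end{proof}

\begin{lem}\label{tree}
If $Y\subset T$ and $\dens\le\delta$ on $Y$, then for $1<p<\infty$
\[
\Lambda(Y)\lesssim\delta\,|R_T|^{1/p'}\|Q_Y\|_p .
\]
\end{lem}

\begin{proof}
By H\"older's inequality and Lemma \ref{lp}, it suffices to show that $\Lambda(Y)\lesssim\delta\int W_T^{10}N_Y$. We may assume $Y\ne\emptyset$. Write $L_\omega=1/|\omega|$ and define the $1$-Lipschitz function
\[
d(x)=\inf\{L_\omega+|x-x'|:((x',y'),\omega)\in Y\}.
\]
The sets $U_\omega=\{x:L_\omega/4\le d(x)\le2L_\omega\}$, $\omega\in\D_T$, have bounded overlap. At each point $(z,u)$ we split the sum defining $\Lambda(Y)$ in two.

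\emph{Terms with $L_\omega\le d(x)$.} Let $z'\in Y_\omega$, and let $x''$ be a point of $\{d\ge L_\omega\}$ nearest to $x'$. As $d(x')\le L_\omega$, we have $d(x'')=L_\omega$. So $U_\omega$ contains the interval of length $L_\omega$ centred at $x''$. By \eqref{kernel} and the density bound,
\begin{align*}
\int_{u\in\omega,\ d(x)\ge L_\omega}|\pi_\omega(z-z')|\,d\lambda(z,u)&\lesssim\delta\,(1+|\omega||x'-x''|)^{-100}\\
&\lesssim\delta\int_{U_\omega\times\R}\chi_\omega(z-z')\,dz .
\end{align*}
Multiply by $|F_\omega(z')|$, integrate over $Y_\omega$ and sum. These terms contribute at most
\[
C\delta\sum_{\omega\in\D_T}\int_{U_\omega\times\R}\chi_\omega*Q_Y\lesssim\delta\int N_Y .
\]

\emph{Terms with $L_\omega>d(x)$.} If there are any such $\omega\in\D_T$, let $\omega(x)$ be the largest. We claim that the sum of these terms is
\begin{equation}\label{long}
O\big(\one_{\omega(x)}(u)\,N^{\omega(x)}(z)\big),\qquad N^{\omega}:=\max_{\omega_T\subset\omega'\subset\omega}\chi_{\omega'}*(|h_Y|+Q_Y).
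\end{equation}
All the terms vanish unless $u\in\omega(x)$. At most one $\omega\in\D_T^-$ has $u\in\omega^+$, and its term is $O(\chi_\omega*Q_Y)$.

Within $\D_T^+$, the condition $u\in\omega^+$ persists when $\omega$ is enlarged. So the remaining terms form a difference of at most two partial sums of $h_Y$, each taken over $\{\omega\subset\omega'\}$ for some $\omega'\in\D_T$ with $\omega'\subset\omega(x)$. If $\omega\in\D_T^+$ strictly contains $\omega'$, the support of $\psi_\omega$ is at distance at least $|\omega'|/4$ from $\omega'$. The partial sum is therefore obtained from $h_Y$ by a smooth cutoff to $\eta\sim1$ and to $\sigma$ in the $|\omega'|/8$-neighbourhood of $\omega'$. The kernel of this cutoff is $O(\chi_{\omega'})$, which proves \eqref{long}.

If $\omega(x)=\omega$, then $L_\omega/2\le d(x)<L_\omega$. Cover $\{x:\omega(x)=\omega\}$ by disjoint intervals $I$ of length $L_\omega/4$ that meet it. They lie in $U_\omega$. For each $I$, the definition of $d$ provides a tile $((x',y'),\omega'')\in Y$ with $\omega''\supset\omega$, ${\rm dist}(x',I)<L_\omega$ and $|y'|<1$. Its density bound yields
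\[
\lambda\big(I\times[n,n+1)\times\omega\big)\lesssim\delta\,(1+|n|)^{10}|I|\qquad(n\in\Z).
\]
On $I\times[n,n+1)$ the function $N^\omega\le N_Y$ varies by a bounded factor, and $1+|n|\lesssim W_T$. Summing over $n$, $I$ and $\omega$ bounds the integral of \eqref{long} by $C\delta\int W_T^{10}N_Y$.
\end{proof}

\subsection{Selection of trees}

\begin{lem}\label{heavy}
Let $0<\delta\le1$. The set $\{\dens>\delta\}$ is covered by countably many trees with $\sum|R_T|\lesssim\mu(Z)/\delta$. Moreover, for $a\in\{\frac32,3\}$,
\[
\Lambda(\{\dens>\delta\})\lesssim K\delta^{-2}\|f\|_a\,\mu(Z)^{1/a'} .
\]
\end{lem}

\begin{proof}
Below, $r$ and $\rho$ range over $\{1,2,4,\dots\}$. If $\dens(z,\omega)>\delta$, there are $\omega'\subset\omega$ and $r$ such that
\begin{equation}\label{mass}
\lambda\big(R(z,\omega',r)\times\omega'\big)\ge c\,\delta r^8/|\omega'| .
\end{equation}
For each $r$ apply the Vitali selection to the tubes satisfying \eqref{mass}. Call the selected tubes $R_i=R(z_i,\omega_i,r)$. Cover $R(z_i,\omega_i,2r)$ by $O(r^2)$ tubes $R(z_T,\omega_i,1)$ centred in it. By \eqref{vitali} the corresponding trees cover $\{\dens>\delta\}$. By disjointness,
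\[
\sum_T|R_T|\lesssim\sum_rr^{-6}\mu(Z)/\delta\lesssim\mu(Z)/\delta .
\]

If $u_s\in\omega_i$ and $\gamma_s(t)\in R_i$, then $|t-(y_i-u_sx_i)|<r$. These $t$ have $\mu_s$-measure $O(r)$ by \eqref{mu}. So \eqref{mass} implies
\[
\nu\{s:u_s\in\omega_i,\ \Gamma_s\cap R_i\neq\emptyset\}\ge c'\delta/|\omega_i| .
\]
Thus $R(z_i,\omega_i,\rho)$ is popular, with parameter $c'\delta$, for every $\rho\ge r$.

Let $p=\frac54$ and $m_\rho=(\mathcal M_{\rho,c'\delta}|f|^p)^{1/p}$. Let $T$ be a tree attached to $R_i$. Outside $R(z_i,\omega_i,\rho/2)$ we have $W_T\gtrsim\rho/r$. Since all densities are $O(1)$, Lemmas \ref{tree} and \ref{lp} give, for every $Y\subset T$,
\[
\Lambda(Y)\lesssim|R_T|^{1/p'}\|W_T^{-4}f\|_p\lesssim\frac1{|\omega_i|}\sum_{\rho\ge r}(r/\rho)^4\rho^2\inf_{R_i}m_\rho .
\]
Partition $\{\dens>\delta\}$ into subsets of the trees and sum. By \eqref{mass} and the disjointness of the $R_i\times\omega_i$ for fixed $r$,
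\[
\Lambda(\{\dens>\delta\})\lesssim\delta^{-1}\sum_r\sum_{\rho\ge r}r^{-2}\rho^{-2}\int m_\rho\,d\lambda .
\]
Lemma \ref{kakeya} with exponent $a/p$ and Kolmogorov's inequality give
\[
\int m_\rho\,d\lambda\lesssim(K\rho/\delta)^{1/a}\|f\|_a\,\mu(Z)^{1/a'},
\]
and the sums converge.
\end{proof}

For a set $Y$ of tiles, let $\size(Y)$ be the least $\tau$ such that $|F_\omega(z)|\le\tau$ for all $(z,\omega)\in Y$ and
\begin{equation}\label{size}
\sum_{\omega\in\D_T^+}\int_{Y_\omega\cap R_T}|F_\omega|^2\le\tau^2|R_T|\qquad\text{for all trees }T .
\end{equation}
It is finite, because $\D$ is finite and each $F_\omega$ is bounded. Clearly $\|Q_Y\|_2\le2\size(Y)|R_T|^{1/2}$ when $Y\subset T$.

\begin{lem}\label{energy}
If $\size(Y)\le\tau$, there are finitely many trees with $\sum|R_T|\lesssim\tau^{-2}\|f\|_2^2$ whose removal from $Y$ leaves a set of size at most $\tau/2$.
\end{lem}

\begin{proof}
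\emph{First stage.} As long as possible, choose a remaining tile $(z_i,\omega_i)$ with $|F_{\omega_i}(z_i)|>\tau/2$ and $|\omega_i|$ minimal, and remove the tree with this top. Write $R_i=R(z_i,\omega_i,1)$. If $i<j$ and $\omega_i$ meets $\omega_j$, then $\omega_i\subset\omega_j$ and $|z_i-z_j|_{\omega_i}\ge1$. Hence, for fixed $i$, the tubes $R(z_j,\omega_j,\frac12)$ with $\omega_j\supset\omega_i$ are pairwise disjoint.

After any finite number of steps put $h=\sum\epsilon_i|R_i|\pi_{\omega_i}(\cdot-z_i)$, with unimodular $\epsilon_i$ chosen so that $\langle f,h\rangle\ge\frac\tau2\sum|R_i|$. Terms with disjoint intervals are orthogonal. If $\omega_i\subset\omega_j$, then $\chi_{\omega_i}*|\pi_{\omega_j}|\lesssim\chi_{\omega_i}$ by \eqref{kernel}. Therefore
\[
\|h\|_2^2\lesssim\sum_i|R_i|\sum_{j:\,\omega_j\supset\omega_i}|R_j|\,\chi_{\omega_i}(z_i-z_j)\lesssim\sum_i|R_i|\int\chi_{\omega_i}\lesssim\sum_i|R_i| .
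\]
It follows that $\sum|R_i|\lesssim\tau^{-2}\|f\|_2^2$. As $|R_i|\ge\frac14$, this stage terminates.

\emph{Second stage.} As long as possible, choose a tree $T$ for which the remaining tiles violate \eqref{size} with $\tau/2$ in place of $\tau$, taking $u_T$ minimal. Let $X^T$ be the set of remaining tiles in $R_T\times\D_T^+$, and then remove all of $T$. This stage terminates because $\sum_\omega\|F_\omega\|_2^2<\infty$. The numbers $u_T$ do not decrease during it. Let $X=\bigcup X^T$.

We claim that $X_\omega\cap X_{\omega'}=\emptyset$ if $\omega\subset\omega'^-$. Otherwise $(z,\omega)\in X^T$ and $(z,\omega')\in X^{T'}$ for some $z,T,T'$. Then $u_T<u_{T'}$, so $T$ was removed first. But $(z,\omega')\in T$, a contradiction. In particular, for each $T$ the sets $X_{\omega'}$ with $\omega'\in\D_T^-$ are pairwise disjoint.

Put $h_\omega=\Pi_\omega(\one_{X_\omega}F_\omega)$ and $h=\sum h_\omega$. Then
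\[
\mathcal E:=\langle f,h\rangle=\sum_\omega\int_{X_\omega}|F_\omega|^2\ge\frac{\tau^2}4\sum_T|R_T| .
\]
Since $\psi_\omega$ is supported in $\omega^-$,
\[
\|h\|_2^2\le\mathcal E+2\Big|\sum_{\omega\subset\omega'^-}\langle h_\omega,h_{\omega'}\rangle\Big| .
\]
If $\omega\in\D_T^+$ and $\omega\subset\omega'^-$, then $\omega'\in\D_T^-$. Conversely, if $\omega\in\D_T^+$ and $\omega'\in\D_T^-$, then either $\omega\subset\omega'^-$, or $\omega'\subset\omega^+$ and $\Pi_\omega\Pi_{\omega'}=0$. So the last sum equals
\[
\sum_T\sum_{\omega'\in\D_T^-}\langle\Pi_{\omega'}h_{X^T},\one_{X_{\omega'}}F_{\omega'}\rangle .
\]
By the disjointness, the bound $|F_{\omega'}|\le\tau$ on $X_{\omega'}$, and Lemma \ref{lp} with $p=2$, its modulus is at most
\[
C\tau\sum_T\int N_{X^T}\lesssim\tau^2\sum_T|R_T|\lesssim\mathcal E .
\]
Thus $\mathcal E\lesssim\|f\|_2\,\mathcal E^{1/2}$, which completes the proof.
\end{proof}

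\subsection{Proof of \eqref{model}}

Tiles of density zero contribute nothing to $\Lambda$. For $0<\delta\lesssim1$, apply Lemma \ref{energy} repeatedly to $\{\delta/2<\dens\le\delta\}$. Up to tiles on which $F_\omega(z)=0$, this splits the set into pieces $Y^\tau$, $\tau\in2^\Z$, with $\size(Y^\tau)\le\tau$. Each piece has two covers by trees, given by Lemmas \ref{energy} and \ref{heavy}. Using the better one, and Lemma \ref{tree} with $p=2$, we get
\[
\sum_\tau\Lambda(Y^\tau)\lesssim\sum_\tau\delta\tau\min\big(\tau^{-2}\|f\|_2^2,\ \mu(Z)/\delta\big)\lesssim\delta^{1/2}\|f\|_2\,\mu(Z)^{1/2}.
\]
Summing a geometric series gives
\begin{equation}\label{light}
\Lambda(\{\dens\le\delta\})\lesssim\delta^{1/2}\|f\|_2\,\mu(Z)^{1/2}.
\end{equation}
From now on regard $\mathcal Tf$ as a function on $(S\times\R,\mu)$. Since all densities are $O(1)$ and $Z$ is arbitrary, $\mathcal T$ is of weak type $(2,2)$ with an absolute constant. This is a form of the theorem of Lacey and Li \cite{LL}.

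Next let $|f|\le\one_E$ with $0<|E|<\infty$, and let $\vartheta=\min(|E|/\mu(Z),\mu(Z)/|E|)$. Combine \eqref{light} with Lemma \ref{heavy}, using $a=\frac32$ if $|E|\le\mu(Z)$ and $a=3$ otherwise. With $\delta=\vartheta^{1/15}$ we obtain
\[
\int_Z|\mathcal Tf|\,d\mu\lesssim(\delta^{1/2}+K\delta^{-2}\vartheta^{1/6})\,(|E|\mu(Z))^{1/2}\lesssim K\vartheta^{1/30}(|E|\mu(Z))^{1/2}.
\]
So $\mathcal T$ is of restricted weak type at $p=\frac{15}8$ and $p=\frac{15}7$, with constant $O(K)$. By Marcinkiewicz interpolation it is of strong type at $p=2\pm\frac1{10}$, with norm $O(K)$.

Finally, for $f\in L^2$, $\alpha>0$ and $L=K^{30}$, split $f$ at the heights $\alpha/L$ and $L\alpha$. The three estimates give
\begin{align*}
\mu\{|\mathcal Tf|>\alpha\}\lesssim{}&K^3\int_{|f|>L\alpha}(|f|/\alpha)^{19/10}+\int_{\alpha/L<|f|\le L\alpha}(|f|/\alpha)^2\\
&+K^3\int_{|f|\le\alpha/L}(|f|/\alpha)^{21/10}.
\end{align*}
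Integration against $\alpha\,d\alpha$ yields
\[
\int|\mathcal Tf|^2d\mu\lesssim(K^3L^{-1/10}+\log L)\|f\|_2^2\lesssim\log K\,\|f\|_2^2 .
\]
This proves \eqref{model} and Proposition \ref{annulus}.

\section{Proof of Proposition \ref{square}}

Let $f_{\le n}$ be obtained from $f$ by a standard smooth radial multiplier, equal to $1$ for $|\zeta|\le2^n$ and to $0$ for $|\zeta|\ge2^{n+1}$. Put $f_k=f_{\le k}-f_{\le k-1}$. Only finitely many $f_k$ are nonzero, each satisfies the support condition of Proposition \ref{annulus}, and $\sum\|f_k\|_2^2\lesssim\|f\|_2^2$. We write $w_s(J)=\int_Jw(s,t)\,dt$, so that the quantity to be estimated is
\[
\int\sum_J|\Delta_J\Phi_s|^2w_s(J)\,d\nu(s).
\]
Where there is no risk of confusion we drop the index $s$.

\subsection{A derivative along the curve}

Suppose that $\hat h\in L^2$ has compact support in $\{0\le\sigma\le1,\ \eta>0\}$. The operator $\mathcal R_u=(\partial_x+u\partial_y)\partial_y^{-1}E_u$ has multiplier $(u-\sigma)_+$. Hence $\mathcal R_uh=\int_0^uE_{u'}h\,du'$, and for all $u\in[0,1]$
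\begin{equation}\label{rem}
|\mathcal R_uh|\le h^\sharp:=\int_0^1|E_{u'}h|\,du',\qquad\|h^\sharp\|_2\le\|h\|_2 .
\end{equation}
By (i), differentiation along $\gamma$ is the operator $\partial_y+G'(\partial_x+u\partial_y)$. Therefore
\begin{equation}\label{chain}
E_uh\circ\gamma=\frac d{dt}\big(E_u\partial_y^{-1}h\circ\gamma\big)-G'\cdot(\mathcal R_uh\circ\gamma)\qquad\text{a.e.}
\end{equation}

Put
\begin{gather*}
\Phi_k=E_uf_k\circ\gamma,\qquad\Psi_k=E_u\partial_y^{-1}f_k\circ\gamma,\\
r=\mathcal R_uf\circ\gamma,\qquad r_n=\mathcal R_uf_{\le n}\circ\gamma .
\end{gather*}
For $|J|=2^{-n}$, apply \eqref{chain} to the frequencies $k>n$. This gives
\begin{equation}\label{split}
\Delta_J\Phi=\sum_{k\le n}\Delta_J\Phi_k+\sum_{k>n}\Delta_J\Psi_k'-\Delta_J(G'r)+\Delta_J(G'r_n).
\end{equation}

\subsection{The main terms}

First let $k\le n$. We have $|\Delta_J\Phi_k|\le\int_J|\Phi_k'|\le2\int_J|E_u\nabla f_k\circ\gamma|$. By the Cauchy-Schwarz inequality,
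\[
\int\sum_{|J|=2^{-n}}|\Delta_J\Phi_k|^2w_s(J)\,d\nu\lesssim2^{-2n}\int|E_{u_s}\nabla f_k(\gamma_s(t))|^2\,d\mu,
\]
where $\mu_s$ has density $w_s(J)/|J|\le1$ on each such $J$. This redistribution moves mass in the plane by at most $2^{1-n}\le2^{1-k}$. So (ii) implies \eqref{mu} with $D\lesssim1$, and Proposition \ref{annulus} bounds the last display by
\begin{equation}\label{low}
C\,2^{-2(n-k)}\log K\,\|f_k\|_2^2 .
\end{equation}

Now let $k>n$ and $L=2^{k-n}$. Let $e(J)$ consist of the endpoints and the midpoint of $J$. Then $|\Delta_J\Psi_k'|\le2^{n+1}\sum_{t\in e(J)}|\Psi_k(t)|$, and so
\begin{equation}\label{ends}
\int\sum_{|J|=2^{-n}}|\Delta_J\Psi_k'|^2w_s(J)\,d\nu\lesssim2^{2n}\int|E_{u_s}\partial_y^{-1}f_k(\gamma_s(t))|^2\,d\mu,
\end{equation}
where $\mu_s$ now places the mass $w_s(J)$ at each point of $e(J)$. An interval of length $2^{-k}$ has $\mu_s$-measure $O(L2^{-k})$.

Let $B$ be a disc of radius $2^{-k}$. We bound $\mu\{\gamma_s(t)\in B\}$ in two ways. Each $\gamma_s^{-1}(B)$ has diameter $O(2^{-k})$, so \eqref{frost} gives the bound $O(KL2^{-2k})$. On the other hand, if $\gamma_s(e(J))$ meets $B$, then by (i) the arc $\gamma_s(J)$ lies in a fixed axis-parallel rectangle concentric with $B$, of width $O(2^{-k}+2^{-n}/K)$ and height $O(2^{-n})$. So (ii) gives the bound $O((L+L^2/K)2^{-2k})$.

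Since $\min(KL,L^2/K)\le L^{3/2}$, condition \eqref{mu} holds with $D\lesssim L^{3/2}$. As $\|\partial_y^{-1}f_k\|_2\lesssim2^{-k}\|f_k\|_2$, Proposition \ref{annulus} bounds \eqref{ends} by
\begin{equation}\label{high}
C\,2^{-(k-n)/2}\log K\,\|f_k\|_2^2 .
\end{equation}
By \eqref{low}, \eqref{high} and the inequalities of Minkowski and Young, the two sums in \eqref{split} contribute at most
\[
C\log K\sum_n\Big(\sum_k2^{-|k-n|/4}\|f_k\|_2\Big)^2\lesssim\log K\,\|f\|_2^2 .
\]

\subsection{The remainder}

For the last two terms of \eqref{split} we use only $w_s(J)\le|J|$. By Bessel's inequality and \eqref{rem},
\begin{equation}\label{e1}
\sum_J|\Delta_J(G'r)|^2|J|\le K^{-2}\int(f^\sharp\circ\gamma)^2\,dt .
\end{equation}
If $t_J$ is the centre of $J$ and $|J|=2^{-n}$, then
\[
|\Delta_J(G'r_n)|\le|r_n(t_J)|\,|\Delta_JG'|+K^{-1}\int_J|r_n'| .
\]
The function $\mathcal R_uf_{\le n}$ is a smooth average of $\mathcal R_uf$ at scale $2^{-n}$. Thus $|r_n(t_J)|\lesssim\inf_JMf^\sharp\circ\gamma$. Also $\sum_{J\subset J_0}|\Delta_JG'|^2|J|\le K^{-2}|J_0|$ for every dyadic $J_0$. Carleson's embedding lemma gives
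\begin{equation}\label{e2}
\sum_n\sum_{|J|=2^{-n}}|r_n(t_J)|^2|\Delta_JG'|^2|J|\lesssim K^{-2}\int(Mf^\sharp\circ\gamma)^2\,dt .
\end{equation}
Lastly, $|r_n'|\le2(\nabla f_{\le n})^\sharp\circ\gamma$, so
\begin{equation}\label{e3}
\sum_n\sum_{|J|=2^{-n}}\Big(K^{-1}\int_J|r_n'|\Big)^2|J|\lesssim K^{-2}\sum_n2^{-2n}\int\big((\nabla f_{\le n})^\sharp\circ\gamma\big)^2\,dt .
\end{equation}

The functions composed with $\gamma$ in \eqref{e1}--\eqref{e3} do not depend on $s$. Integrating in $s$ and using (ii) and \eqref{rem}, we find that the remainder contributes at most
\[
CK^{-1}\Big(\|f\|_2^2+\sum_n2^{-2n}\|\nabla f_{\le n}\|_2^2\Big)\lesssim\|f\|_2^2 .
\]
This proves Proposition \ref{square}, and with it the Main Theorem.

\end{document}
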